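# Codimension two torsion on products of Severi–Brauer varieties: a short proof and a correction of Baek's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, we show that the largest possible order of the torsion in $\mathrm{CH}^2$ of a product of $n$ Severi–Brauer varieties of dimension $p-1$ is $p^N$, where $N=\frac{p^n-1}{p-1}-\binom{n+1}{2}$. Every group $(\mathbb Z/p)^r$ with $r\le N$ occurs. For $p=2,3$ this gives a short proof of a theorem of Baek, apart from his value $3^8$ for three Severi–Brauer surfaces. That value is incorrect: the maximum is $3^7$.

## 1. Introduction

Write $\operatorname{Tors}(X)$ for the torsion subgroup of $\mathrm{CH}^2(X)$. Let $\mathsf C_n$, $\mathsf{PQ}_n$ and $\mathsf{SB}_n$ be the classes of products of $n$ conics, $n$ Pfister quadric surfaces and $n$ Severi–Brauer surfaces, over arbitrary fields. Let $\mathcal M(\mathcal A)$ be the maximum of $|\operatorname{Tors}(X)|$ over $X\in\mathcal A$.

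### Previous results

Peyre [Pe] proved $\mathcal M(\mathsf C_3)=2$. Izhboldin and Karpenko [IK] studied products of two Severi–Brauer varieties and proved $\mathcal M(\mathsf{SB}_2)=3$. The strongest general statement I know is the main theorem of Baek [Ba1]. It asserts, for $n\ge2$:

1. $\mathcal M(\mathsf C_n)=\mathcal M(\mathsf{PQ}_n)=2^{2^n-\binom n2-n-1}$.
2. Every elementary abelian group of order dividing $2^5$ is $\operatorname{Tors}(X)$ for some $X\in\mathsf C_4$.
3. $\mathcal M(\mathsf{SB}_n)\ge 3^{M(n)}$, where $M(n)=2^n+4\binom n3-n-1$.
4. $\mathcal M(\mathsf{SB}_3)=3^8$.

Baek's argument, the only one I know, estimates all the quotients of the gamma filtration. It uses an eight-case analysis for four conics and a four-case analysis for three surfaces, each with many subcases. It also quotes a theorem of [IK] comparing the gamma and topological filtrations for generic algebras.

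### Results of this paper

**Theorem.** Let $p$ be a prime, let $n\geq1$, and put
$$N=N_p(n)=\frac{p^n-1}{p-1}-\binom{n+1}{2}.$$

**(a)** If $X$ is a product of $n$ Severi–Brauer varieties of dimension $p-1$ over any field, then $|\operatorname{Tors}(X)|$ divides $p^N$. If $p$ is odd, $\operatorname{Tors}(X)$ is killed by $p$.

**(b)** For every field $k$ and every $0\le r\le N$, there is such a product $X$ over an extension of $k$ with $\operatorname{Tors}(X)\cong(\mathbb Z/p)^r$.

**Corollary.** Assertions 1 and 2 hold, and
$$\mathcal M(\mathsf{SB}_n)=3^{(3^n-1)/2-\binom{n+1}2}.$$
Assertion 3 holds for all $n\ne3$, with strict inequality for $n\ge4$. For $n=3$ we have $\mathcal M(\mathsf{SB}_3)=3^7$.

Thus **assertion 4 and the case $n=3$ of assertion 3 are false as printed**. We prove the rest of Baek's main theorem in full and replace these two claims by the correct value. Section 6 locates the error.

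The new results are the exact maximum and the realization statement for odd $p$ and $n\ge3$. The proof is also new, and treats all $p$, $n$ and $r$ together. It uses no lemma of [Ba1], no classification of index patterns, and no quoted comparison theorem for generic algebras.

The idea is as follows. Modulo products of divisors, $\mathrm{CH}^2(X)$ has one generator for each line in $\mathbb F_p^n$. Of these, $\binom{n+1}2$ contribute no torsion. On a suitable generic variety, each of the others gives a torsion class, detected by the function $t\mapsto t^2$ on its line.

Several ingredients have precedents. Generating $\mathrm{CH}^2$ by Chern classes and dividing by a torsion-free subgroup is used for a single Severi–Brauer variety by Karpenko and Mackall; see [Ka1] and [Ma, §2]. Lemma 3 adapts the usual argument for generic flag varieties [Ka2], [Ba2, §5], which rests on [To] and [EG]. Detecting classes by congruences in $K$-theory is the method of [Ka1], [IK] and [Ba1].

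## 2. Standard facts

For a smooth projective variety $X$, let $K(X)$ be its Grothendieck ring. Let $K^{(j)}$ be the subgroup generated by sheaves supported in codimension at least $j$.

**(F1)** The Chern class maps $c_j:K(X)\to \mathrm{CH}^j(X)$ are surjective for $j=1,2$. This follows from the formula $c_j([\mathcal O_Y])=(-1)^{j-1}(j-1)!\,[Y]$ for a subvariety $Y$ of codimension $j$ [Fu, §15.3].

**(F2)** The rule $[Y]\mapsto[\mathcal O_Y]$ defines a surjection of graded rings $\mathrm{CH}^*(X)\to\bigoplus_j K^{(j)}/K^{(j+1)}$. It sends $c_j(E)$ to the class of $\gamma^j([E]-\operatorname{rk}E)$ [Fu, Ch. 15], [Ka1, Lemma 2.16].

Now let $X=\prod_{i=1}^n\mathrm{SB}(A_i)$, where the $A_i$ are central simple algebras of degree $p$. Over an algebraic closure, $X$ becomes $\bar X=(\mathbb P^{p-1})^n$, and
$$\mathrm{CH}^*(\bar X)=\mathbb Z[h_1,\dots,h_n]/(h_i^p),\qquad R:=K(\bar X)=\mathbb Z[x_1,\dots,x_n]/((x_i-1)^p).$$
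The group $\mathrm{CH}^1(X)$ embeds in $\mathrm{CH}^1(\bar X)$. By transfer, $\operatorname{Tors}(X)$ is the kernel of $\mathrm{CH}^2(X)\to\mathrm{CH}^2(\bar X)$.

For $a\in\mathbb Z^n$ put
$$x^a=[\mathcal O(a)],\qquad h_a=\sum a_ih_i,\qquad d_a=\operatorname{ind}\Big(\sum a_i[A_i]\Big),\qquad \xi_a=d_ax^a.$$
Each $d_a$ is a power of $p$, and $d_{a+b}$ divides $d_ad_b$.

**(F3)** The map $K(X)\to R$ is injective, and the $\xi_a$ with $0\le a_i<p$ form a basis of its image [Qu, §8, Theorem 4.1], [Pe, Proposition 3.1].

The canonical bundles of the factors have classes $x_i^{-p}$. Hence $x^{pb}$ is the class of a line bundle on $X$ for every $b\in\mathbb Z^n$, and $\xi_a\in K(X)$ for all $a\in\mathbb Z^n$.

**Deleting factors.** Suppose $[A_n]$ lies in the subgroup generated by the other Brauer classes. Then $X$ is a projective bundle over the product $X'$ of the other factors. Since $\mathrm{CH}^0(X')$ and $\mathrm{CH}^1(X')$ are torsion-free, the projective bundle formula gives $\operatorname{Tors}(X)\cong\operatorname{Tors}(X')$.

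## 3. The upper bound

The function $N_p(n)$ is nondecreasing in $n$. After deleting factors, we may therefore assume that the $[A_i]$ are linearly independent over $\mathbb F_p$. Then $d_a=1$ only for $a\in p\mathbb Z^n$. Since $c_1(\xi_a)=d_ah_a$, the group $\mathrm{CH}^1(X)$ has basis $H_i=ph_i$.

Let $D\subset\mathrm{CH}^2(X)$ be generated by the products $H_iH_j$, and put $Q=\mathrm{CH}^2(X)/D$. By the Whitney formula and (F1), $c_2$ induces a surjective homomorphism
$$c:K(X)\to Q.$$
It kills line bundles and satisfies
$$c(\xi\eta)=\operatorname{rk}(\eta)\,c(\xi)+\operatorname{rk}(\xi)\,c(\eta),\qquad c(\psi^t\xi)=t^2c(\xi),$$
where $\psi^t$ is the Adams operation. By additivity it suffices to check these identities on vector bundles. There they follow from the splitting principle, since products of first Chern classes lie in $D$.

The elements $q_a=c(\xi_a)$ generate $Q$. We have $q_0=0$, and $q_a$ depends only on $a \bmod p$, because $\xi_{a+pb}=x^{pb}\xi_a$. Applying $c$ to $\psi^t\xi_a$ and to $\xi_a\xi_b$ gives
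$$q_{ta}=t^2q_a\qquad(t>0,\ p\nmid t),\tag{1}$$
$$d_bq_a+d_aq_b=\frac{d_ad_b}{d_{a+b}}\,q_{a+b}.\tag{2}$$

If $p$ is odd, take $t=1+p$ and $t=1+2p$ in (1). Then $q_a$ is killed by $p(p+2)$ and by $4p(p+1)$, so
$$pQ=0\qquad(p\text{ odd}).\tag{3}$$

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. If $p=2$, then $q_{e_i}=0$, because $\xi_{e_i}$ is pulled back from a curve. So (2) gives
$$2q_a=\frac{2d_a}{d_{a+e_i}}\,q_{a+e_i}\qquad(p=2).\tag{4}$$

Put
$$B=\{e_i\}\cup\{e_i+e_j:i<j\}.$$
For every $p$ we now know that $pq_{e_i}=0$. Hence (2) gives $(p^2/d_{e_i+e_j})\,q_{e_i+e_j}=0$. Therefore
$$\text{for }b\in B:\qquad pq_b=0,\quad\text{and}\quad q_b=0\text{ unless }d_b=p.\tag{5}$$

**Lemma 1.** The subgroup $L\subset\mathrm{CH}^2(X)$ generated by $D$ and the $c_2(\xi_b)$, $b\in B$, is torsion-free.

*Proof.* Let $B'=\{b\in B:q_b\ne0\}$. By (5), any $z\in L$ can be written as
$$z=\delta+\sum_{b\in B'}m_b\,c_2(\xi_b),\qquad \delta\in D,\quad 0\le m_b<p.$$
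On $\bar X$, the class $\delta$ becomes divisible by $p^2$, and $c_2(\xi_b)$ becomes $p\cdot\frac{p-1}2h_b^2$.

The classes $\frac{p-1}2h_b^2$, $b\in B'$, are independent modulo $p$. Indeed, for $p=2$ they are distinct monomials $h_ih_j$ with $i<j$. For odd $p$, the $h_i^2$ and $(h_i+h_j)^2$ form a basis of $\mathrm{CH}^2(\bar X)/p$. So if $z$ is torsion, all $m_b$ vanish and $z\in D$.

The group $D$ is generated by the $H_iH_j$ with $i\le j$, where for $p=2$ we omit $H_i^2=0$. Their images $p^2h_ih_j$ are linearly independent. Thus $z=0$. ∎

The vectors of $B$ span $\binom{n+1}2$ distinct lines of $\mathbb F_p^n$. Choose representatives $v_1,\dots,v_N\in\{0,\dots,p-1\}^n$ of the remaining lines, ordered so that the number of nonzero coordinates does not decrease. Let $J_r\subset\mathrm{CH}^2(X)/L$ be generated by the images of $q_{v_1},\dots,q_{v_r}$, with $J_0=0$.

**Lemma 2.** We have $J_N=\mathrm{CH}^2(X)/L$, and $|J_r|$ divides $p^r$ for all $r$.

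*Proof.* The first claim follows from (1). For the second, it suffices to show that $pq_{v_r}$ maps into $J_{r-1}$. For odd $p$ this follows from (3). For $p=2$, apply (4) with $a=v_r$ and $i$ in the support of $v_r$. Modulo 2, the vector $v_r+e_i$ has smaller support, so it lies in $B$ or is an earlier $v_j$. ∎

By Lemma 1, $\operatorname{Tors}(X)$ embeds in $\mathrm{CH}^2(X)/L$. Lemma 2 and (3) now prove part (a) of the Theorem.

## 4. Attaining the bound

### The variety

**Lemma 3.** Let $k$ be a field, and let $S\subset\mathbb Z^n$ be a finite set containing $e_1,\dots,e_n$. Over some extension of $k$ there are a product $X$ of $n$ Severi–Brauer varieties of dimension $p-1$ and vector bundles $E_s$ on $X$, for $s\in S$, such that:

- $E_s$ becomes $\mathcal O(s)^{\oplus p}$ on $\bar X$;
- the Chern classes of the $E_s$ generate the ring $\mathrm{CH}^*(X)$.

*Proof.* Let $G=\prod_{s\in S}\mathrm{GL}_p$. Embed $T=\mathbb G_m^n$ in its centre by $t\mapsto(t^s)_{s\in S}$. Let $G$ act on $W=(\mathbb A^p\smallsetminus0)^n$, acting on the $i$-th factor through the copy of $\mathrm{GL}_p$ indexed by $e_i$. Then $W\to P=(\mathbb P^{p-1})^n$ is a $T$-torsor, and $G/T$ acts on $P$ through $(\mathrm{PGL}_p)^n$.

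Embed $G/T$ as a closed subgroup of some $U=\mathrm{GL}_m$, on which it acts by left multiplication. The morphism
$$Z=(U\times P)/(G/T)\longrightarrow Y=U/(G/T)$$
is a fibre product of $n$ Severi–Brauer schemes over the smooth variety $Y$. Let $X$ be its generic fibre.

The map $U\times W\to Z$ is a $G$-torsor. Let $E_s$ be the vector bundle associated with the standard representation of the $s$-th factor of $G$. On a geometric fibre of $Z\to Y$, this torsor is induced from the $T$-torsor $W\to P$. Since $T$ acts on the representation by the scalar $t^s$, the bundle $E_s$ restricts there to $\mathcal O(s)^{\oplus p}$.

For the second property, note that $U\times W$ is an invariant open subset of the linear representation $\mathrm{Mat}_m\times\mathbb A^{pn}$ of $G$. Let $\Omega$ be the variety of $S$-tuples of $p\times\ell$ matrices of rank $p$, with $\ell\ge p+\dim Z$. Put
$$Z'=(U\times W\times\Omega)/G.$$
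This is an open subset of a vector bundle over $\Omega/G$, which is a product of Grassmannians. Hence $\mathrm{CH}^*(Z')$ is generated by the Chern classes of the pulled-back universal bundles. These bundles are also the pullbacks of the $E_s$.

The variety $Z'$ is also an open subset of a vector bundle over $Z$, with complement of codimension $\ell-p+1>\dim Z$. So pullback gives $\mathrm{CH}^j(Z)\cong\mathrm{CH}^j(Z')$ for $j\le\dim Z$. Thus the Chern classes of the $E_s$ generate $\mathrm{CH}^*(Z)$. Finally, restriction $\mathrm{CH}^*(Z)\to\mathrm{CH}^*(X)$ is onto, as one sees by taking closures of subvarieties. ∎

Fix $0\le r\le N$ and apply Lemma 3 with
$$S=B\cup\{v_1,\dots,v_r\}.$$
The group $\mathrm{CH}^1(X)$ is generated by the classes $ph_s$, and it contains every $d_ah_a$. So $d_a>1$ for $a\notin p\mathbb Z^n$. The $[A_i]$ are therefore independent, and Section 3 applies.

Since $[E_s]=px^s$ lies in $K(X)$, (F3) gives $d_s=p$ and $[E_s]=\xi_s$. By Lemma 3, $\mathrm{CH}^2(X)$ is generated by $D$ and the $c_2(E_s)$. Hence $\mathrm{CH}^2(X)/L=J_r$, and Lemmas 1 and 2 give
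$$|\operatorname{Tors}(X)|\le p^r.\tag{6}$$

### Detecting the torsion

**Lemma 4.** For each $v\in\{v_1,\dots,v_r\}$ there is a homomorphism $\varphi_v:\mathrm{CH}^2(X)\to\mathbb F_p$ that sends $c_2(E_v)$ to $-1$ and kills $c_2(E_s)$ for all other $s\in S$.

*Proof.* Define $f:\mathbb F_p^n\to\mathbb F_p$ by $f(tv)=t^2$, and $f=0$ off the line $\mathbb F_pv$. Then $f(ta)=t^2f(a)$ for all $t$ and $a$, and $f$ vanishes on the coordinate axes. Since
$$R/pR=\mathbb F_p[x_1,\dots,x_n]/(x_i^p-1),$$
the rule $x^a\mapsto f(a)$ defines an additive map $\lambda:R\to\mathbb F_p$. It kills each subring $\mathbb Z[x_i]$.

For $s\in S$ and $1\le j\le p$, put
$$g_{s,j}=\gamma^j([E_s]-p)=\binom pj(x^s-1)^j=\sum_{t=1}^j(-1)^{j-t}\binom pj\binom jt\,(x^{ts}-1).$$
We claim that $g_{s,j}\in pR$ and that
$$\lambda(g_{s,j}/p)=f(s)\sum_{t=1}^j(-1)^{j-t}\,\frac1p\binom pj\binom jt\,t^2.\tag{7}$$
We check this term by term.

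- If $t<p$, then $\binom pj\binom jt=\binom pt\binom{p-t}{j-t}$ is divisible by $p$, and $\lambda(x^{ts}-1)=t^2f(s)$.
- If $t=j=p$, write $x_i^p=1+pu_i$ with $u_i\in\mathbb Z[x_i]$. Then $x^{ps}-1\equiv p\sum s_iu_i \pmod{p^2R}$, so this term contributes $0$ on the left of (7). On the right it contributes $pf(s)=0$.

The sum $\sum_t(-1)^{j-t}\binom jt t^2$ is the $j$-th finite difference of $t^2$. It equals $2$ for $j=2$ and $0$ for $j\ge3$. Hence
$$\lambda(g_{s,2}/p)=-f(s),\qquad \lambda(g_{s,j}/p)=0\quad(j\ge3).\tag{8}$$

Give $g_{s,j}$ weight $j$. By (F2), Lemma 3 and descending induction on $i$, the group $K^{(i)}$ is spanned by the monomials in the $g_{s,j}$ of weight at least $i$. In particular $K^{(2)}\subset pR$, so $z\mapsto\lambda(z/p)$ is a homomorphism $K^{(2)}\to\mathbb F_p$.

This homomorphism kills every monomial with two or more factors, because such a monomial lies in $p^2R$. By (8) it also kills each $g_{s,j}$ with $j\ge3$. So it kills $K^{(3)}$. Composing with $\mathrm{CH}^2(X)\to K^{(2)}/K^{(3)}$ gives a map $\varphi_v$ with $\varphi_v(c_2(E_s))=-f(s)$. Distinct elements of $S$ span distinct lines, so these are the required values. ∎

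*Proof of Theorem (b).* Let $v\in\{v_1,\dots,v_r\}$. Since $2h_ih_j=(h_i+h_j)^2-h_i^2-h_j^2$, we can write $h_v^2=\sum_{b\in B}m_{v,b}h_b^2$ with integers $m_{v,b}$. Each $c_2(E_s)$ becomes $\binom p2h_s^2$ on $\bar X$. Therefore the class
$$\tau_v=c_2(E_v)-\sum_{b\in B}m_{v,b}\,c_2(E_b)$$
vanishes on $\bar X$, and so is torsion.

By Lemma 4, $\varphi_{v_i}(\tau_{v_j})=-\delta_{ij}$. Thus $(\varphi_{v_1},\dots,\varphi_{v_r})$ maps $\operatorname{Tors}(X)$ onto $\mathbb F_p^r$. By (6), it is an isomorphism. ∎

## 5. Proof of the Corollary

For $p=2$ we have $N_2(n)=2^n-\binom n2-n-1$ and $N_2(4)=5$. The Theorem gives the value of $\mathcal M(\mathsf C_n)$ and assertion 2.

The Pfister quadric surface defined by the norm form of a quaternion algebra $A$ is $\mathrm{SB}(A)\times\mathrm{SB}(A)$. Deleting repeated factors as in Section 2 gives $\mathcal M(\mathsf{PQ}_n)=\mathcal M(\mathsf C_n)$. This proves assertion 1.

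For $p=3$ the Theorem gives $\mathcal M(\mathsf{SB}_n)=3^{N_3(n)}$. Since $(3^n-1)/2=\sum_{j\ge1}2^{j-1}\binom nj$, we have
$$N_3(n)-M(n)=-\binom n3+\sum_{j\ge4}(2^{j-1}-1)\binom nj.$$
This is $0$ for $n=2$. For $n\ge4$ it is at least $7\binom n4-\binom n3>0$. For $n=3$ we get $N_3(3)=13-6=7$, whereas $M(3)=8$. ∎

## 6. Two complements

Neither of the following is needed for the proofs above.

### The error in the value $3^8$

Take $p=n=3$, with $d_a=3$ for all $a\notin3\mathbb Z^3$. Put $y_i=x_i-1$ and $m=y_1y_2y_3$, and let $\Gamma^j$ be the gamma filtration on $K(X)$. The proof of [Ba1, Proposition 4.2] considers the eight classes
$$3y_i^2y_j^2\ \ (i<j),\qquad 3m,\qquad 3my_i,\qquad 3m^2$$
in $\Gamma^2/\Gamma^3$. It argues that the cyclic groups they generate meet trivially in pairs, and concludes that the classes are independent. That inference is invalid, and in fact there is a relation:
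$$\rho:=3m+3m(y_1+y_2+y_3)+3m^2\in\Gamma^3.$$
By duality, it does not matter here whether $x_i$ denotes $\mathcal O(1)$ or $\mathcal O(-1)$.

To verify the relation, let $I=(y_1,y_2,y_3)\subset R$. Then $\Gamma^1=3I$. The group $\Gamma^2$ is the kernel of $c_1$ on $\Gamma^1$, which is $3I^2$. So $\Gamma^3$ contains $9I^3$. It also contains every $g(a)=\gamma^3(3x^a-3)=(x^a-1)^3$. Consider the symmetric element
$$2g(1,1,1)-g(-1,1,1)-g(1,-1,1)-g(1,1,-1)-g(1,1,0)-g(1,0,1)-g(0,1,1)$$
of $I^3$. Up to permuting the variables, its coefficients are:

| monomial | $y_1^2y_2$ | $y_1y_2y_3$ | $y_1^2y_2^2$ | $y_1^2y_2y_3$ | $y_1^2y_2^2y_3$ | $y_1^2y_2^2y_3^2$ |
|---|---|---|---|---|---|---|
| coefficient | $0$ | $30$ | $-18$ | $39$ | $-9$ | $-87$ |
| modulo $9$ | $0$ | $3$ | $0$ | $3$ | $0$ | $3$ |

It is therefore congruent to $\rho$ modulo $9I^3$, so $\rho\in\Gamma^3$.

### No other groups occur for four conics

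We show that $\operatorname{Tors}(X)$ is killed by $2$ for every $X\in\mathsf C_4$. The list in assertion 2 is then complete.

If the Brauer classes are dependent, deleting a factor gives $|\operatorname{Tors}(X)|\le2$. Otherwise we use Section 3, writing vectors of $\mathbb F_2^4$ as subsets and putting $u=1234$. By Lemma 1, $\operatorname{Tors}(X)$ embeds in $Q$.

By (5), $(4/d_{ij})q_{ij}=0$. Relation (4) then gives
$$2q_{ijk}=0,\qquad \frac{2d_{ij}}{d_{ijk}}\,q_{ijk}=0,\qquad 2q_u=\frac{2d_u}{d_{ijk}}\,q_{ijk}.$$
So $2q_a=0$ for $a\ne u$, and $4q_u=0$. If $2q_u=0$, we are done.

If $2q_u\ne0$, these relations show that no $d_{ij}$ divides $d_u$ and that each $2d_u/d_{ijk}$ is odd. This forces $d_u=2$ and $d_{ij}=d_{ijk}=4$ for all indices. The map $Q\to\mathrm{CH}^2(\bar X)/4$ sends
$$q_a\longmapsto d_a(d_a-1)\sum_{i<j}a_ia_jh_ih_j.$$
It therefore kills every $q_a$ with $a\neq u$, and sends $q_u$ to an element of order 2. An element of $\operatorname{Tors}(X)$ maps to zero, so any expression for it in the $q_a$ has an even coefficient at $q_u$. It is therefore killed by $2$.

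## References

[Ba1] S. Baek, *Codimension 2 cycles on products of projective homogeneous surfaces*, arXiv:1307.0669.

[Ba2] S. Baek, *Chow groups of products of Severi–Brauer varieties and invariants of degree 3*, Trans. Amer. Math. Soc. 369 (2017), 1757–1771.

[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[IK] O. Izhboldin and N. Karpenko, *Generic splitting fields of central simple algebras: Galois cohomology and nonexcellence*, Algebr. Represent. Theory 2 (1999), 19–59.

[Ka1] N. Karpenko, *Codimension 2 cycles on Severi–Brauer varieties*, K-Theory 13 (1998), 305–330.

[Ka2] N. Karpenko, *Chow groups of some generically twisted flag varieties*, Ann. K-Theory 2 (2017), 341–356.

[Ma] E. Mackall, *On the Chow groups of a biquaternion Severi–Brauer variety*, arXiv:2111.00373.

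[Pe] E. Peyre, *Products of Severi–Brauer varieties and Galois cohomology*, Proc. Sympos. Pure Math. 58, Part 2 (1995), 369–401.

[Qu] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973, 85–147.

[To] B. Totaro, *The Chow ring of a classifying space*, Proc. Sympos. Pure Math. 67 (1999), 249–281.
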